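\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\pb}{\bar{\partial}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\rk}{\operatorname{rank}}

\begin{document}
\title[Variation of the Fr\"olicher spectral sequence]{Griffiths transversality and the variation of the Fr\"olicher spectral sequence}
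\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the differentials of the Fr\"olicher spectral sequence and the Hodge numbers can change under a small deformation of a compact complex manifold, one total degree at a time and up to a translation of bidegrees. The change is governed by a holomorphic matrix satisfying Griffiths transversality, and every change allowed by such a matrix occurs in a family of compact complex manifolds. We deduce a sharp combinatorial condition on the central fiber for the deformation stability of $E_r=E_\infty$, which answers a problem of Popovici. It rests on a rigidity property that does not follow from semicontinuity: when several differentials merge into a longer one, all but one of them contribute at most one step each. We also show that $E_r=E_\infty$ is not an open property for any $r\geq2$.
\end{abstract}

\maketitle
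\tableofcontents

\section{Introduction}
Let $\pi:\mathcal X\to\Delta$ be a complex analytic family of compact complex manifolds $X_t$ over a disc. If the Fr\"olicher spectral sequence of $X_0$ satisfies $E_1=E_\infty$, then so do those of the nearby fibers, and the Hodge numbers are constant. Beyond this case the behavior is irregular. Hodge numbers can drop \cite{Nak75}, the dimensions of the higher pages need not be semicontinuous, and $E_2=E_\infty$ is not an open property \cite{COUV16}. Rao and Zhao \cite[Question 1.6]{RZ18} asked when a given Hodge number is invariant, and Popovici raised the following problem.

\begin{question}[{\cite[Problem 1.1]{Pop24}}]\label{q-pop}
For $r\geq2$, which property of $X_0$ guarantees that $E_r=E_\infty$ passes from $X_0$ to the nearby fibers?
\end{question}

Maschio \cite{Mas20} proved stability for $r=2$ in families with constant Hodge numbers. Wan and Xia \cite{WX23} gave sufficient conditions for both problems in a fixed bidegree. Their conditions for the higher pages involve the unobstructedness of certain deformations of forms. Both problems are parts of a more general one.

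\begin{question}\label{q-main}
Given the differentials $d_r^{p,q}$ of $X_0$, which differentials and which drops of Hodge numbers can occur on the nearby fibers?
\end{question}

We show that Griffiths transversality, imposed on the de Rham complex rather than on its cohomology, is the only constraint.

\subsection{Main results}
A \emph{bar} is an interval $[a,b]$ with integers $a\leq b$. Its length is $b-a$, and it is a \emph{point} if $a=b$. A \emph{barcode} is a finite multiset of bars. The barcode $\beta^k(X)$ of a compact complex manifold $X$ in degree $k$ contains
\[
[p,p+r]\quad\text{with multiplicity}\quad \rk d_r^{p,k-p}(X),\qquad r\geq1 .
\]
In a family, the drops of the Hodge numbers are recorded by
\[
v_t^{p,q}=\sum_{i=0}^q(-1)^{q-i}\big(h^{p,i}(X_0)-h^{p,i}(X_t)\big),
\]
since $h^{p,q}(X_0)-h^{p,q}(X_t)=v_t^{p,q}+v_t^{p,q-1}$. For small $t$ the numbers $v_t^{p,q}$ are nonnegative. They measure the obstructions to deforming $(p,q)$-forms \cite{Xia22,WX23}. Let $\beta^k_t$ be $\beta^k(X_t)$ together with $v_t^{p,k-p}$ copies of $[p,p]$ for each $p$. In particular $\beta_0^k=\beta^k(X_0)$.

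\subsubsection{Classification of the possible changes}
A filtered linear map $f:V\to W$ also has a barcode $\beta(f)$. It is characterized by
\begin{equation}\label{eq-rank}
\rho_{a,b}(f):=\rk\big(F^aV\to W/F^{b+1}W\big)=\#\{I\in\beta(f): I\subset[a,b]\}.
\end{equation}

\begin{definition}\label{def-griffiths}
Let $V,W$ be finite-dimensional filtered complex vector spaces. A \emph{Griffiths map} is a holomorphic germ $D(t):V\to W$ of filtered maps at $t=0$ such that
\begin{equation}\label{eq-griffiths}
D'=LD-DK
\end{equation}
for some holomorphic endomorphisms $K(t)$ of $V$ and $L(t)$ of $W$ that send each $F^p$ into $F^{p-1}$. Its \emph{special} barcode is $\beta(D(0))$, and its \emph{generic} barcode is $\beta(D(t))$ for $0<|t|\ll1$. It is \emph{minimal} if its special barcode has no points. The pair formed by the special and generic barcodes of a minimal Griffiths map is called \emph{admissible}.
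\end{definition}

\begin{theorem}[= Proposition \ref{prop-model} + Theorem \ref{thm-real}]\label{thm-A}
\leavevmode
\begin{enumerate}
\item For every family and every $k$, the pair $(\beta_0^k,\beta_t^k)$ is admissible for $0<|t|\ll1$.
\item Conversely, let $(\beta_0,\beta_1)$ be admissible and let $N\geq0$. If $p$, $q$ and $|p-q|$ are sufficiently large, there is a family of compact complex manifolds such that, with $k=p+q$,
\[
\beta_0^k=(\beta_0+p)\sqcup\beta',\qquad \beta_t^k=(\beta_1+p)\sqcup\beta'\quad(0<|t|\ll1).
\]
Here $+p$ denotes translation, and $\beta'$ is a fixed barcode whose bars are disjoint from $[p-N,p+N]$.
\end{enumerate}
\end{theorem}

Thus Question \ref{q-main} becomes a question about matrices. The converse has the scope just stated: it prescribes one total degree, allows a translation and the distant bars $\beta'$, and does not prescribe the dimension or the Betti numbers.

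\subsubsection{Deformation stability of $d_r=0$}
We do not give a combinatorial list of all admissible pairs, but we can say exactly when a given differential can appear.

\begin{definition}\label{def-bridge}
Let $a<b$. A barcode $\beta$ \emph{bridges} $[a,b]$ if there are integers $a=c_0<c_1<\dots<c_m=b$ such that
\begin{itemize}
\item the pieces $[c_i,c_{i+1}]$ are contained in $m$ distinct members of $\beta$, counted with multiplicity, one piece in each;
\item at most one piece has length greater than $1$.
\end{itemize}
\end{definition}

\begin{theorem}[= Theorem \ref{thm-stab}]\label{thm-B}
For small $t$, every bar of $\beta^k(X_t)$ is bridged by $\beta^k(X_0)$. Conversely, if a barcode $\beta_0$ without points bridges $[a,b]$, there is an admissible pair $(\beta_0,\beta_1)$ with $[a,b]\in\beta_1$, and Theorem \ref{thm-A} realizes it geometrically.
\end{theorem}

The second condition in Definition \ref{def-bridge} is the new rigidity property. The bars $[0,1],[1,2],[2,3],[3,4]$ can merge into $[0,4]$. The bars $[0,2],[2,4]$ cannot, although this would violate no semicontinuity of ranks (Example \ref{ex-rigid}).

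Say that $X$ has property $(P_r)$ if none of the barcodes $\beta^k(X)$ bridges an interval of length $r$. The following answers Question \ref{q-pop}.

\begin{corollary}\label{cor-pop}
Consider a family over a ball in $\C^d$, and let $t$ be small.
\begin{enumerate}
\item If $\beta^{p+q}(X_0)$ does not bridge $[p,p+r]$, then $d_s^{p,q}(X_t)=0$ for all $s\geq r$.
\item If $X_0$ has property $(P_r)$, then $E_r(X_t)=E_\infty(X_t)$.
\item If $\beta^k(X_0)$ has $\nu\geq1$ bars, each of length at most $\ell$, then $d_s^{p,k-p}(X_t)=0$ for all $p$ and all $s\geq\ell+\nu$.
\end{enumerate}
\end{corollary}

Property $(P_1)$ is $E_1=E_\infty$. Property $(P_2)$ says that $E_2=E_\infty$ and that $d_1^{p,q}$ and $d_1^{p+1,q-1}$ are never both nonzero. By Theorems \ref{thm-A} and \ref{thm-B}, no weaker translation-invariant condition on the bars near $[p,p+r]$ gives the conclusion of (1).

The vanishing hypothesis in the second main theorem of \cite{WX23} says that no bar contains $[p+r-1,p+r]$. By (1), its unobstructedness and semicontinuity hypotheses can be dropped. Some hypothesis beyond $E_r=E_\infty$ is needed on every page: Example \ref{ex-par} gives, for each $r\geq2$, a manifold with $E_2=E_\infty$ that has arbitrarily small deformations with $d_r\neq0$.

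We also obtain all linear semicontinuity theorems for the ranks of the differentials in a given degree in which the weights depend only on the page.

\begin{corollary}\label{cor-concave}
Let $f:\Z_{\geq0}\to\mathbb R$ satisfy $f(0)=0$. The number
\[
\sum_{r\geq1}\sum_p f(r)\rk d_r^{p,k-p}(X_t)
\]
is upper semicontinuous in $t$, for all families over a disc and all $k$, if and only if $f$ is nondecreasing and concave.
\end{corollary}

\subsection{Related work and ideas of proof}
The closest earlier results are those of \cite{Mas20,WX23} and Stelzig's semicontinuity statements \cite{Ste22}. Barcodes go back to Barannikov \cite{Bar94}. For the Dolbeault double complex they encode one of the two families of even zigzags of \cite{KQ20,Ste21}.

Part (1) of Theorem \ref{thm-A} combines known ideas: a finite-dimensional model obtained from Hodge theory, as in \cite{GL91,Xia22}, and the Gauss--Manin connection on the level of complexes \cite{KO68,FM09}. The main work is the converse, which has three steps.
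\begin{itemize}
\item \emph{Reduction to weight one.} We replace a Griffiths map by a constant map between sums of tensor powers of a plane with a moving line. A jet construction first removes the transcendental solutions of the connection.
\item \emph{A nilpotent Lie algebra.} We encode the constant map in the weight zero part of the Chevalley--Eilenberg complex of a graded Lie algebra. The auxiliary generators play the role of the counting variables of Bigalke and Rollenske \cite{BR14}, who first produced nonzero differentials on arbitrarily late pages. The linearization of products along paths is familiar from \cite{Val79}.
\item \emph{Isolating weight zero.} We take the mapping torus of an automorphism built from an algebraic unit. Such automorphisms of nilmanifolds appear in \cite{Lau03}, and the use of characters to compute Dolbeault cohomology follows \cite{Nak75,Kas13}.
\end{itemize}
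For Theorem \ref{thm-B}, the point is that a gap in the levels of a filtration produces a flat subbundle. That proof also uses an elementary case of the induced matchings of \cite{BL15}.

\subsection{Conventions and notations}
Filtrations are finite and decreasing. On forms, $F^pA^k=\bigoplus_{i\geq p}A^{i,k-i}$. A basis is \emph{adapted} if each $F^p$ is spanned by part of it. The \emph{level} of a basis vector is the largest $p$ such that it lies in $F^p$. A \emph{filtered isomorphism} is a filtered map that induces an isomorphism on $\gr$. The disc $\Delta$ is shrunk whenever necessary.

\section{Barcodes and Griffiths maps}
\subsection{Barcodes}
Let $f:V\to W$ be a filtered map of finite-dimensional spaces over a field. Gaussian elimination gives adapted bases in which the matrix of $f$ has at most one nonzero entry, equal to $1$, in each row and column. We call this a \emph{normal form}. Each pair $x\mapsto y$ contributes the bar from the level of $x$ to the level of $y$, and \eqref{eq-rank} follows.

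A finite-dimensional filtered complex $C$ can be put in normal form in all degrees at once \cite{Bar94}. Hence $\rk d_r^{p,k-p}$ is the multiplicity of $[p,p+r]$ in the barcode of $d:C^k\to C^{k+1}$.

\begin{lemma}\label{lem-points}
Let $C_t$ be finite-dimensional filtered complexes whose spectral sequences agree, from $E_1$ on, with the Fr\"olicher spectral sequences of $X_t$. Assume that $\dim\gr^pC_t^j$ is independent of $t$ and vanishes for $j<p$. Then $\beta_t^k$ is obtained from the barcode of $C_t^k\to C_t^{k+1}$ by removing the points that occur for $t=0$.
\end{lemma}
\begin{proof}
Let $z_t^{p,q}$ be the multiplicity of $[p,p]$ in degree $p+q$. Then
\[
h^{p,q}(X_t)=\dim\gr^pC_t^{p+q}-z_t^{p,q}-z_t^{p,q-1},
\]
so $v_t^{p,q}=z_t^{p,q}-z_0^{p,q}$.
\end{proof}

\subsection{Operations on Griffiths maps}
Equation \eqref{eq-griffiths} says that $D$ intertwines the connections $\partial_t-K$ and $\partial_t-L$. In particular $D$ has constant rank. The class of Griffiths maps is preserved by holomorphic filtered changes of basis, by substitutions $t\mapsto t^m$, and by transposition. It is also preserved by passing to a filtered direct summand, for which one takes the diagonal blocks of $K$ and $L$.

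If one block $a$ of a filtered map is a filtered isomorphism, row and column operations give a filtered equivalence
\begin{equation}\label{eq-cancel}
\begin{pmatrix}a&b\\c&e\end{pmatrix}\sim a\oplus(e-ca^{-1}b).
\end{equation}
Applying this to the points in a normal form of $D(0)$, we get:

\begin{lemma}\label{lem-min}
Every Griffiths map is equivalent to the direct sum of a filtered isomorphism and a minimal Griffiths map.
\end{lemma}

\begin{lemma}\label{lem-enlarge}
Let $D$ be a Griffiths map. Replace some bars of its special barcode by larger bars. Then there is a Griffiths map with this special barcode and with the generic barcode of $D$.
\end{lemma}
\begin{proof}
By induction and transposition, it suffices to replace one bar $[a,b]$ by $[a-1,b]$. Put $D(0)$ in normal form, and let $x$ be the source of this bar. After substituting $t^2$ for $t$, we may assume that $K$ is divisible by $t$.

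Let $\hat V=V\oplus\C\hat x$, with $\hat x$ of level $a-1$. Define $\alpha:\hat V\to V$ by $\hat x\mapsto x$, $x\mapsto tx$, and $z\mapsto z$ for the other basis vectors $z$. Then $D\alpha$ has the required special barcode. For $t\neq0$ the map $\alpha$ is surjective on each $F^p$, so $\beta(D\alpha)=\beta(D)$.

Define $\iota:V\to\hat V$ by $x\mapsto x$ and $z\mapsto tz$, so that $\alpha\iota=t$. Let $J$ send $x$ to $\hat x$ and the other basis vectors of $\hat V$ to $0$, so that $\alpha J=\alpha'$. Then $\hat K=\iota(K/t)\alpha-J$ lowers levels by at most one, and $(D\alpha)'=LD\alpha-D\alpha\hat K$.
\end{proof}

\subsection{A finite-dimensional model of a family}
\begin{proposition}\label{prop-model}
Let $\mathcal H$ be the space of $\pb$-harmonic forms on $X_0$ for a Hermitian metric. There is a holomorphic family of filtered differentials $D(t)$ on $\mathcal H$ whose spectral sequences agree with those of $X_t$ from $E_1$ on. Each $D(t):\mathcal H^k\to\mathcal H^{k+1}$ is a minimal Griffiths map, and its barcode at $t$ is $\beta_t^k$.
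\end{proposition}
\begin{proof}
The complex structure of $X_t$ is given by a Beltrami differential $\phi=\phi(t)$ on $X_0$, holomorphic in $t$, with $\phi(0)=0$ \cite[Ch.~4]{MK71}. The operator $e^{i_\phi}$ identifies the filtered de Rham complex of $X_t$ with $A(X_0)$ endowed with the differential
\[
d_\phi=e^{-i_\phi}\,d\,e^{i_\phi}=d-[i_\phi,\partial];
\]
see \cite[\S2.2]{WX23}. Since $i_\phi$ and $i_{\phi'}$ commute, $(d_\phi)'=d_\phi i_{\phi'}-i_{\phi'}d_\phi$. Hence the connection $\nabla=\partial_t+i_{\phi'}$ commutes with $d_\phi$. It sends $F^p$ into $F^{p-1}$.

Fix a large integer $s$, and let $\mathcal A^j$ be the space of $j$-forms of Sobolev class $W^{s-j}$. By Hodge theory on $X_t$, passing to this completion does not change $E_1$. The Hodge decomposition on $X_0$ is a bigraded splitting
\[
\mathcal A^j=\mathcal H^j\oplus\mathcal B^j\oplus\mathcal C^j
\]
into harmonic, $\pb$-exact and $\pb^*$-exact forms, and $\pb:\mathcal C^j\to\mathcal B^{j+1}$ is an isomorphism of Banach spaces. For small $t$, the block $a(t):\mathcal C^j\to\mathcal B^{j+1}$ of $d_\phi$ is therefore a filtered isomorphism, with holomorphic inverse.

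It follows that $\mathcal C\oplus d_\phi\mathcal C$ is a subcomplex with acyclic associated graded, and that it is a filtered complement of $\mathcal H$. Let $\varpi_t:\mathcal A\to\mathcal H$ be the projection along it, and let $D(t)$ be the induced differential. Then $\varpi_t$ is an isomorphism on $E_1$.

Put $\iota_tx=x-a^{-1}\mathrm{pr}_{\mathcal B}\,d_\phi x$ for $x\in\mathcal H$, so that $\varpi\iota=1$. The image of $\iota_t$ consists of the $y\in\mathcal H\oplus\mathcal C$ with $d_\phi y\in\mathcal H\oplus\mathcal C$. This is a subcomplex, so $\iota_t$ is a filtered chain map. Consequently $\varpi\nabla\iota$ is a connection on $\mathcal H$ that commutes with $D$ and sends $F^p$ into $F^{p-1}$. This is \eqref{eq-griffiths}.

Finally $\gr D(0)=0$, because $E_1(X_0)\cong\mathcal H$. So $D$ is minimal, and Lemma \ref{lem-points} identifies its barcodes.
\end{proof}

\section{Realization of Griffiths maps}
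\subsection{Reduction to a constant map}
Let $U$ be a plane with basis $e_0,e_1$, filtered by
\[
F_t^0U=U,\qquad F_t^1U=\C u(t),\quad u(t)=e_1+te_0,\qquad F_t^2U=0.
\]
Let $U_0$ and $U_1$ be lines with fixed generators, of levels $0$ and $1$. We call $U_0,U,U_1$ \emph{letters}. A \emph{word} of length $g$ is a tensor product of $g$ letters.

A \emph{letter map} is the identity of $U$, a linear map from $U_0$ to a letter, or a linear map from a letter to $U_1$. Letter maps are filtered for every $t$. A \emph{monomial} is a map between two words given by a bijection between their factors and a letter map on each factor. All our letter maps will have rational coefficients.

\begin{proposition}\label{prop-constant}
Let $D\neq0$ be a Griffiths map. There are a number field $\Bbbk\subset\C$ and an integer $s_0$ with the following property. For all $p\geq s_0$ and $g\geq p+s_0$, there are finitely many words $V_i,W_j$ of length $g$ and a constant map $T:\bigoplus V_i\to\bigoplus W_j$ such that:
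\begin{enumerate}
\item each block of $T$ is a $\Bbbk$-linear combination of monomials;
\item each word has at least $p-s_0$ letters $U_1$ and at least $g-p-s_0$ letters $U_0$;
\item for $t=0$ and for all small $t\neq0$, the barcode of $T$ with respect to $F_t$ is $\beta(D(t))+p$ together with a fixed set of points.
\end{enumerate}
\end{proposition}
\begin{proof}
\textbf{Step 1: algebraic coefficients.} A normal form over the field $\C\{t\}[1/t]$ gives $D=\alpha_2D_0\alpha_1$, where $D_0$ is constant and $\alpha_1,\alpha_2$ are meromorphic filtered automorphisms. Truncate the Laurent series of $\alpha_1$ and $\alpha_2$ at a high order. This multiplies $D$ on both sides by holomorphic filtered automorphisms. So we may assume that $D$ is polynomial.

Now \eqref{eq-griffiths} is a linear system for $K,L$ with polynomial coefficients. By faithful flatness it has a solution over $\C[t]_{(t)}$. Write this solution with a common denominator equal to $1$ at $t=0$. Consider the finitely generated $\overline\Q$-algebra generated by all the coefficients involved and by the inverses of the nonzero coefficients of the minors of $D$, taken in adapted bases. Apply a $\overline\Q$-algebra homomorphism from it to $\overline\Q$. This preserves \eqref{eq-griffiths} and, by \eqref{eq-rank}, both barcodes.

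We may thus assume that $D,K,L$ have entries in $O=\Bbbk[t]_{(t)}$ for a number field $\Bbbk$, and we regard $V,W$ as free filtered $O$-modules.

\textbf{Step 2: a pairing.} Since $D$ has constant rank, its image $B$ is a direct summand of $W$. It is stable under $\nabla=\partial_t-L$. Let $P^a=D(F^aV)\subset B$, and let $G^b\subset B^*$ be the image of $(W/F^{b+1}W)^*$. Then
\begin{equation}\label{eq-PG}
\nabla P^a\subset P^{a-1},\qquad \nabla G^b\subset G^{b+1},\qquad \langle G^{a-1},P^a\rangle=0.
\end{equation}
Moreover $\rho_{a,b}(D(t))$ is the rank at $t$ of the pairing between $P^a$ and $G^b$. Choose $p_-<p_+$ such that all levels of $V$ and $W$ lie in $[p_-,p_+]$. Then $P^{p_-}=B$ and $G^{p_+}=B^*$, while $P^{p_++1}=0$ and $G^{p_--1}=0$.

\textbf{Step 3: a flat basis.} Put $m=p_+-p_-$. Fix a basis of $B$, and let $Y\subset B$ be the $\Bbbk$-space of polynomial vectors of degree at most $m$. Let $\tilde B=B_0\oplus\dots\oplus B_m$ be a sum of copies of $B$. The $O$-linear map
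\[
Y\otimes_\Bbbk O\longrightarrow\tilde B,\qquad y\longmapsto(y,\nabla y,\dots,\nabla^my),
\]
is an isomorphism, since it differs from $y\mapsto(y,y',\dots,y^{(m)})$ by a unitriangular matrix. Under it, the trivial connection becomes
\[
\tilde\nabla(s_0,\dots,s_m)=\big(\nabla s_0-s_1,\ \dots,\ \nabla s_{m-1}-s_m,\ \nabla s_m-\lambda(s_0,\dots,s_m)\big)
\]
for an $O$-linear map $\lambda$. Regard $P^a\subset B_0$ and $G^b\subset B_0^*$, and set
\[
\tilde P^a=P^a\oplus\bigoplus_{i\geq1,\ p_-+i\geq a}B_i,\qquad
\tilde G^b=G^b\oplus\bigoplus_{i\geq1,\ p_-+i\leq b}B_i^*.
\]
These modules satisfy \eqref{eq-PG} for $\tilde\nabla$. Indeed, the new terms of the connection map $B_i$ to $B_{i-1}$ and $\tilde B$ to $B_m$. The first kind is allowed because $B_0\subset\tilde P^{p_-}$ and $G^{p_--1}=0$. The second is allowed because $B_m$ lies in every nonzero $\tilde P^a$, and because $\tilde G^b=\tilde B^*$ as soon as $\tilde G^b$ contains $B_m^*$. The ranks of the new pairings are those of $\beta(D(t))$ with a fixed set of points added.

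\textbf{Step 4: polynomial generators.} Choose finitely many $v_i\in Y[t]$ and integers $a_i$ such that each $\tilde P^a$ is generated by the $v_i$ with $a_i\geq a$. Likewise choose $w_j\in Y^*[t]$ and $b_j$ such that $\tilde G^b$ is generated by the $w_j$ with $b_j\leq b$. By \eqref{eq-PG}, the derivatives satisfy
\begin{equation}\label{eq-der}
v_i^{(l)}\in\tilde P^{a_i-l},\qquad w_j^{(l)}\in\tilde G^{b_j+l}.
\end{equation}
Hence the polynomial $\Pi_{ji}(x,y)=\langle w_j(y),v_i(x)\rangle$ is divisible by $(x-y)^{c_{ji}}$, where $c_{ji}=\max(a_i-b_j,0)$. Let $n$ bound all $c_{ji}$ and the degrees of all $v_i,w_j$. Put $s_0=n+\max_{i,j}(|a_i|,|b_j|)$ and
\begin{align*}
V_i&=U^{\otimes n}\otimes U_1^{\otimes(p+a_i-n)}\otimes U_0^{\otimes(g-p-a_i)},\\
W_j&=U^{\otimes n}\otimes U_1^{\otimes(p+b_j)}\otimes U_0^{\otimes(g-p-b_j-n)}.
\end{align*}
These words satisfy (2). As vector spaces we identify them with $U^{\otimes n}$.

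Put $\eta(t)=e_0^*-te_1^*$, so that $\eta(y)(u(x))=x-y$. Let $S$ be the symmetrizer of $U^{\otimes n}$. The coefficients of $u(x)^{\otimes n}$ form a basis of the symmetric tensors, and similarly for $\eta(y)^{\otimes n}$. So there are unique linear maps $\alpha_i:V_i\to Y$ and $\omega_j:Y\to W_j$ with
\[
\alpha_iS=\alpha_i,\quad \alpha_i\big(u(x)^{\otimes n}\big)=v_i(x),\qquad
S\omega_j=\omega_j,\quad \eta(y)^{\otimes n}\circ\omega_j=w_j(y).
\]
Define $T_{ji}=\omega_j\alpha_i$.

The space $F_t^{p+a_i-l}V_i$ is spanned by the tensors having at most $l$ factors $e_0$ and all other factors $u(t)$. Its image under $\alpha_i$ is therefore spanned by $v_i(t),\dots,v_i^{(l)}(t)$. Dually, the functionals on $W_j$ that vanish on $F_t^{p+b_j+l+1}$ pull back to the span of $w_j(t),\dots,w_j^{(l)}(t)$. By \eqref{eq-der}, $\rho_{p+a,p+b}(T)$ at $t$ is the rank at $t$ of the pairing between $\tilde P^a$ and $\tilde G^b$. This gives (3).

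\textbf{Step 5: monomials.} Fix $i,j$ and write $c=c_{ji}$. A map of the form $S\Theta S$ is determined by the polynomial $\eta(y)^{\otimes n}\Theta\,u(x)^{\otimes n}$. For $T_{ji}$ this polynomial is $\Pi_{ji}$, a combination of the polynomials $(x-y)^cx^ly^{l'}$ with $l,l'\leq n-c$. Up to sign, each of them comes from a map
\[
\Theta=\mathrm{id}_U^{\otimes c}\otimes\Theta_1\otimes\dots\otimes\Theta_{n-c},
\]
where each $\Theta_h$ is one of the four matrix units of $U$.

Write each $\Theta_h$ as the tensor product of a map $U\to U_1$ and a map $U_0\to U$. Send the letters $U_1$ of $V_i$ to letters $U_1$ of $W_j$. There remain $b_j-a_i+c\geq0$ letters $U_1$ in $W_j$, which we match with letters $U_0$ of $V_i$. The remaining letters $U_0$ of the two words match each other. Thus $\Theta$ is a monomial. Since $S$ is an average of permutations, $T_{ji}$ is a combination of monomials.
\end{proof}

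\subsection{A graded nilpotent Lie algebra}
Take $T$ as in Proposition \ref{prop-constant} with $g\geq2$, and put $k=g+1$. We construct a two-step nilpotent Lie algebra $\g$ over $\Bbbk$ by describing $\g^*$ and its differential.

Let $\Sigma$ index all the tensor factors of all the words $V_i,W_j$, together with one more element $*$. For $\lambda\in\Sigma$, let $Z_\lambda$ be the corresponding letter, where $Z_*$ is a letter $U_0$ with generator $\xi$. Let $A_i,B_j\subset\Sigma$ be the pairwise disjoint sets of factors of $V_i$ and $W_j$.

Index the monomials in $T$ by $\gamma$. Each $\gamma$ has a source $V_i$, a target $W_j$, a coefficient $c_\gamma$, and letter maps $f_l:Z_{\lambda_l}\to Z_{\mu_l}$ for $1\leq l\leq g$, where $A_i=\{\lambda_l\}$ and $B_j=\{\mu_l\}$. Put
\[
A_{\gamma,l}=\{*,\mu_1,\dots,\mu_l,\lambda_{l+1},\dots,\lambda_g\},\qquad 0\leq l\leq g.
\]
The space $\g^*$ is the direct sum of the $Z_\lambda$ and of the following \emph{auxiliary} spaces. Each auxiliary space comes with a subset of $\Sigma$.
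\begin{center}
\begin{tabular}{|l|l|l|}
\hline
space & type & subset\\
\hline
$\langle w_j\rangle$ & $U_0$ & $B_j\cup\{*\}$\\
$\langle w_{\gamma,l}\rangle$, $0\leq l<g$ & $U_0$ & $A_{\gamma,l}$\\
$\langle m_i\rangle$ & $U_0$ & $A_i$\\
$M_{\gamma,l}$, $1\leq l\leq g$ & a copy of $Z_{\lambda_l}$ & $A_{\gamma,l-1}\setminus\{\lambda_l\}$\\
\hline
\end{tabular}
\end{center}
Put $w_{\gamma,g}=\pm c_\gamma w_j$, with a sign to be fixed below. The $Z_\lambda$ and all the $w$'s are closed. Writing $\hat z\in M_{\gamma,l}$ for the copy of $z\in Z_{\lambda_l}$, we set
\begin{equation}\label{eq-structure}
dm_i=\sum_{\gamma\text{ with source }V_i}w_{\gamma,0}\wedge\xi,\qquad
d\hat z=w_{\gamma,l-1}\wedge z-w_{\gamma,l}\wedge f_l(z).
\end{equation}
Then $d^2=0$, since the right-hand sides involve only closed generators.

The filtrations of the letters define $F_t^1\subset\g_\C^*$. Let $R\subset\g^*$ be spanned by all the summands of type $U_0$ and by the vectors $e_0$ in the summands of type $U$. For every $t\in\C$,
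\begin{equation}\label{eq-integrable}
\g^*_\C=F_t^1\oplus R_\C,\qquad dF_t^1\subset F_t^1\wedge\g^*_\C,\qquad d\g^*\subset R\wedge\g^*.
\end{equation}
The first inclusion holds because the $f_l$ are filtered, and the second because the $w$'s lie in $R$.

Give $Z_\lambda$ the weight $\varepsilon_\lambda$, a basis vector of $\Z^\Sigma$. Give an auxiliary space with subset $A$ the weight $-\sum_{\lambda\in A}\varepsilon_\lambda$. Then $d$ preserves weights. Let $C\subset\Lambda\g^*$ be the part of weight zero.

\begin{lemma}\label{lem-strand}
We have $C^0=\Bbbk$ and $C^j=0$ for $0<j<k$. With respect to $F_t$, all levels of $C^k$ and $C^{k+1}$ lie in $[p-s_0,p+s_0]$. For suitable signs, the barcode of $d:C^k\to C^{k+1}$ is that of $T$ together with a set of points independent of $t$.
\end{lemma}
\begin{proof}
Every subset in the table has at least $g$ elements. Hence a product of generators that has weight zero and contains $h$ auxiliary factors has degree at least $hk$. If $h=0$, the product is constant. In degrees at most $k+1$ we have $h\leq1$.

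It follows that $C^k\oplus C^{k+1}$ has one summand for each auxiliary space, namely its wedge product with the $Z_\lambda$ for $\lambda$ in its subset. The summands of $m_i$ and $M_{\gamma,l}$ have degree $k$, and those of the $w$'s have degree $k+1$. The summands of $m_i$ and $w_j$ are filtered copies of $V_i$ and $W_j$. Each other summand is a copy of a word obtained from $V_i$ by applying some of the $f_l$. Such a word has at least as many letters $U_1$ as $V_i$ and at least as many letters $U_0$ as $W_j$. This gives the bound on the levels.

Consider the block of $d$ from the summands of the $M_{\gamma,l}$ to those of the $w_{\gamma,l-1}$, $1\leq l\leq g$. It is triangular, with filtered isomorphisms on the diagonal. We cancel it by \eqref{eq-cancel}. Modulo the images of the summands of the $M_{\gamma,l}$, equation \eqref{eq-structure} gives
\[
w_{\gamma,0}\wedge\xi\wedge z_1\wedge\dots\wedge z_g\equiv
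w_{\gamma,g}\wedge\xi\wedge f_1(z_1)\wedge\dots\wedge f_g(z_g)
\]
for $z_l\in Z_{\lambda_l}$. Choose the sign in $w_{\gamma,g}$ to compensate for the reordering of the factors. The map that remains after the cancellation is then $T$.
\end{proof}

\subsection{The first main theorem}
\begin{theorem}\label{thm-real}
Every admissible pair is realized as in Theorem \ref{thm-A}(2). The fibers can be taken to be holomorphic bundles of nilmanifolds over an elliptic curve.
\end{theorem}
\begin{proof}
Let $D$ be a minimal Griffiths map defining the pair. If $D=0$, a constant family of tori will do. Otherwise, apply the preceding constructions with $k=p+q$. We may assume that $\Bbbk$ contains $\sqrt{-1}$. After multiplying the non-closed generators of $\g^*$ by a common integer, we may also assume that the structure constants lie in $2\mathcal O_\Bbbk$.

Choose a homomorphism $\Z^\Sigma\to\Z$ that kills no nonzero weight of $\Lambda\g^*$. From now on weights are integers, and $C$ is still the part of weight zero. Let $H$ bound the absolute values of the weights of $\Lambda\g^*$.

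\textbf{Step 1: a nilmanifold with an automorphism.} By Lemma \ref{lem-unit}, there are a finite \'etale $\Bbbk$-algebra $\K=\Bbbk[\epsilon]$ and an order $\mathcal O=\mathcal O_\Bbbk[\epsilon]$ in which $\epsilon$ is a unit, with the following property. Let $\sigma$ run through the $\Q$-algebra homomorphisms $\K\to\C$. If $|n_\sigma|\leq H$ and at most $k+1$ of the integers $n_\sigma$ are nonzero, then
\begin{equation}\label{eq-indep}
\prod_\sigma\sigma(\epsilon)^{n_\sigma}=1\quad\Longrightarrow\quad n_\sigma=0\ \text{ for all }\sigma .
\end{equation}

Let $\n=(\g\otimes_\Bbbk\K)\otimes_\Q\mathbb R$, with the group law $x+y+\frac12[x,y]$. The $\mathcal O$-span of the chosen basis of $\g$ is a cocompact lattice $\Gamma$. We have $\n_\C^*=\bigoplus_\sigma\g_\sigma^*$, where $\g^*_\sigma=\g^*\otimes_{\Bbbk,\sigma}\C$. Multiplication by $\epsilon^w$ in weight $w$ defines an automorphism $\psi$ of $\n$ preserving $\Gamma$. It acts on the weight $w$ part of $\g_\sigma^*$ by $\sigma(\epsilon)^w$.

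\textbf{Step 2: complex structures.} No $\sigma$ is real. Choose $\sigma_0$ extending the inclusion $\Bbbk\subset\C$. Choose a set $\Phi$ containing one member of each conjugate pair other than $\{\sigma_0,\bar\sigma_0\}$. Define
\[
\Lambda_t^{1,0}=F_t^1\oplus R_{\bar\sigma_0}\oplus\bigoplus_{\sigma\in\Phi}\g_\sigma^*,
\qquad F_t^1\subset\g_{\sigma_0}^*,\quad R_{\bar\sigma_0}\subset\g_{\bar\sigma_0}^*.
\]
By \eqref{eq-integrable}, this space is complementary to its conjugate and generates a differential ideal. It has a basis that is polynomial in $t$. So $\Lambda_t^{1,0}$ and $dt$ define an integrable complex structure on $(\Gamma\backslash\n)\times\C$. This is a family of compact complex manifolds $N_t$, on which $\psi$ acts holomorphically. Each $N_t$ satisfies the hypothesis of Lemma \ref{lem-nil}, with $\mathfrak z$ the annihilator of the closed generators.

Fix a transcendental real number $\vartheta>1$, and let
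\[
X_t=(N_t\times\C^*)\big/\big((y,z)\sim(\psi y,\vartheta z)\big).
\]
These manifolds form a complex analytic family. By Lemma \ref{lem-torus}, the spectral sequence of $X_t$ is computed from $E_1$ on by the finite-dimensional complex
\begin{equation}\label{eq-model}
(\Lambda\n_\C^*)^\psi\otimes\Lambda(dz/z,\,d\bar z/\bar z).
\end{equation}
Its graded dimensions are independent of $t$, since the splitting \eqref{eq-integrable} respects weights.

\textbf{Step 3: the barcode in degree $k$.} A product of at most $k+1$ generators of $\n_\C^*$ involves at most $k+1$ homomorphisms $\sigma$. By \eqref{eq-indep}, it is $\psi$-invariant only if its part in each $\Lambda\g_\sigma^*$ has weight zero. By Lemma \ref{lem-strand}, in degrees at most $k+1$ we get
\[
(\Lambda\n_\C^*)^\psi=\C\oplus\bigoplus_\sigma\big(C_\sigma^k\oplus C_\sigma^{k+1}\big).
\]
So the barcode of \eqref{eq-model} in degree $k$ is the union of the barcodes of the maps $C_\sigma^k\to C_\sigma^{k+1}$. There are four cases.
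\begin{itemize}
\item For $\sigma=\sigma_0$, we obtain $\beta(D(t))+p$ and a fixed set of points, by Proposition \ref{prop-constant} and Lemma \ref{lem-strand}.
\item For $\sigma=\bar\sigma_0$, the filtration counts the factors in $R$ and does not depend on $t$. By \eqref{eq-integrable} and Lemma \ref{lem-strand}, its levels lie in $[q-s_0,q+s_0+1]$.
\item For $\sigma\in\Phi$, the level equals the degree, so every bar is $[k,k+1]$.
\item For $\bar\sigma\in\Phi$, all levels are zero, so every bar is a point.
\end{itemize}
The last three contributions are independent of $t$. Their bars of positive length avoid $[p-N,p+N]$ when $q$ and $|p-q|$ are large. Lemma \ref{lem-points} completes the proof.
\end{proof}

\section{Deformation stability of $d_r=0$}
\subsection{Reduction to invertible maps}
\begin{lemma}\label{lem-invertible}
Let $D$ be a Griffiths map. There is a minimal Griffiths map $D_1$, invertible as a linear map, such that:
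\begin{enumerate}
\item $D$ and $D_1$ have the same generic bars of positive length;
\item the special bars of $D_1$ are contained in distinct special bars of $D$.
\end{enumerate}
\end{lemma}
\begin{proof}
In flat frames of $V$ and $W$, the map $D$ is constant and the filtrations move. Let $B$ be its image, and put
\[
P^a(t)=D(F_t^aV),\qquad Q^a(t)=B\cap F_t^aW.
\]
A normal form shows that $\beta(D(t))$ is the barcode of the identity map from $(B,P(t))$ to $(B,Q(t))$.

For small $t\neq0$, these spaces form holomorphic bundles. They extend across $0$ as subbundles $\tilde P^a\subset\tilde Q^a$, and
\[
P^a(0)\subset\tilde P^a(0)\subset\tilde Q^a(0)\subset Q^a(0).
\]
Differentiation sends $\tilde P^a$ to $\tilde P^{a-1}$ and $\tilde Q^a$ to $\tilde Q^{a-1}$. So the identity map $(B,\tilde P)\to(B,\tilde Q)$ is an invertible Griffiths map $\tilde D$ with the generic barcode of $D$.

We compare the special barcodes. The left ends of the bars with right end $b$ are the levels of the filtration induced by $P(0)$ on $\gr_{Q(0)}^bB$. If we list them in order, replacing $P(0)$ by the larger filtration $\tilde P(0)$ can only move each of them to the right. Next, fix $\tilde P(0)$ and consider the bars with a given left end. Replacing $Q(0)$ by $\tilde Q(0)$ can only move their right ends to the left. Hence the special bars of $\tilde D$ are contained in distinct special bars of $D$. Now apply Lemma \ref{lem-min} to $\tilde D$.
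\end{proof}

\subsection{The second main theorem}
By Proposition \ref{prop-model}, Theorem \ref{thm-B} follows from the next statement.

\begin{theorem}\label{thm-stab}
Let $\beta_0$ be a barcode without points, and let $a<b$. There is an admissible pair $(\beta_0,\beta_1)$ with $[a,b]\in\beta_1$ if and only if $\beta_0$ bridges $[a,b]$.
\end{theorem}
\begin{proof}
\textbf{Necessity.} Enlarging or adding bars preserves bridging. So, by Lemma \ref{lem-invertible}, we may assume that the pair comes from an invertible minimal Griffiths map $D:V\to W$. For every $t$, the left ends of the bars are then the levels of $V$, and the right ends are the levels of $W$. In particular, $a$ is a level of $V$ and $b$ is a level of $W$.

Let $a^+\geq a$ be maximal such that $a,a+1,\dots,a^+$ are all levels of $V$. Let $b^-\leq b$ be minimal such that $b^-,\dots,b$ are all levels of $W$. If $a^+\geq b-1$, special bars with left ends $a,\dots,b-1$ bridge $[a,b]$, because they have positive length. The case $b^-\leq a+1$ is symmetric. We may therefore assume $a^+<b$ and $b^->a$.

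By construction,
\[
F^{a^++1}V=F^{a^++2}V,\qquad F^{b^-}W=F^{b^--1}W.
\]
These subspaces are thus stable under $K$ and $L$ respectively. So the map
\[
\Theta(t):F^{b^-}W\xrightarrow{\ D(t)^{-1}\ }V\longrightarrow V/F^{a^++1}V
\]
satisfies the linear differential equation $\Theta'=K\Theta-\Theta L$. Its rank is the number of bars with left end at most $a^+$ and right end at least $b^-$. The generic bar $[a,b]$ is one of them, so $\Theta\not\equiv0$. Hence $\Theta(0)\neq0$.

Among the special bars with left end at most $a^+$ and right end at least $b^-$, choose $I$ such that $I\cap[a,b]=[c,e]$ is longest. We have $c<e$, since $I$ has positive length, starts before $b$ and ends after $a$. Also $c\leq a^+$ and $e\geq b^-$.

For each $i$ with $a\leq i<c$, choose a special bar with left end $i$. It contains $[i,i+1]$. For each $j$ with $e<j\leq b$, choose a special bar with right end $j$. It contains $[j-1,j]$. None of these bars is $I$. No bar is chosen in both ways, since it would contradict the choice of $I$. Together with $I$, they bridge $[a,b]$.

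\textbf{Sufficiency.} Let $c_0<\dots<c_m$ be as in Definition \ref{def-bridge}. Choose $\mu$ such that $c_{i+1}-c_i=1$ for all $i\neq\mu$. For $0\leq i<m$, take basis vectors $x_i\in V$ of level $c_i$ and $y_i\in W$ of level $c_{i+1}$. With vectors of negative index equal to zero, set
\begin{equation}\label{eq-chain}
Dx_i=y_i+ty_{i-1},\qquad Kx_i=(i-\mu-1)x_{i-1},\qquad Ly_i=(i-\mu)y_{i-1}.
\end{equation}
The map $D$ is filtered. The coefficients of $K$ and $L$ vanish at the only places where the level might drop by more than one. Moreover $(LD-DK)x_i=y_{i-1}=D'x_i$. So $D$ is a Griffiths map.

Its special bars are the pieces $[c_i,c_{i+1}]$. For $t\neq0$, its graded part produces the points $[c_i,c_i]$ for $0<i<m$, and the remaining bar must be $[a,b]$. Enlarge the pieces to the bars of $\beta_0$ that contain them, using Lemma \ref{lem-enlarge}. Then add the unused bars of $\beta_0$ as constant summands.
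\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-pop}]
The construction of $D(t)$ in Proposition \ref{prop-model} works over a ball. By \eqref{eq-rank}, the ball is a finite union of differences of analytic sets, on each of which all barcodes are constant. After shrinking the ball, each of these sets has $0$ in its closure. By curve selection, each one other than $\{0\}$ contains the image of a small punctured disc under a holomorphic map sending $0$ to $0$. So Theorem \ref{thm-B} holds over the ball.

A barcode that bridges an interval also bridges every subinterval of positive length. This gives (1) and (2). An interval bridged by $\nu$ bars of length at most $\ell$ has length at most $\ell+\nu-1$. This gives (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-concave}]
Let $D$ be as in Proposition \ref{prop-model}, and write $|I|$ for the length of a bar. For $s\geq1$, formula \eqref{eq-rank} gives
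\[
\sum_{I\in\beta(D(t))}\min(|I|,s)=s\rk D-\sum_a\rho_{a,a+s-1}(D(t)).
\]
This is upper semicontinuous, because $\rk D$ is constant. On a bounded range, a nondecreasing concave $f$ with $f(0)=0$ is a nonnegative combination of the functions $\min(\cdot,s)$. This proves sufficiency.

For necessity, apply Theorem \ref{thm-real} to two admissible pairs. The pair $(\{[0,r+1]\},\{[0,r]\})$ is admissible by Lemma \ref{lem-enlarge}, and gives $f(r)\leq f(r+1)$. For $r\geq1$, take $x_0,x_1,y_0,y_1$ of levels $0,1,r,r+1$, and put
\[
Dx_0=y_0,\quad Dx_1=y_1+ty_0,\qquad K=0,\quad Ly_1=y_0,\quad Ly_0=0.
\]
This Griffiths map changes $\{[0,r],[1,r+1]\}$ into $\{[0,r+1],[1,r]\}$. Hence $f(r+1)+f(r-1)\leq2f(r)$.
\end{proof}

\section{Examples}
\subsection{Stable cases}
\begin{example}
On the Iwasawa manifold the only nonzero differentials are the $d_1^{1,q}$; see \cite[\S5.1]{WX23}. All bars are therefore equal to $[1,2]$. By Theorem \ref{thm-B}, the same is true on every small deformation. In particular $E_2=E_\infty$ persists, although the Hodge numbers jump. This requires no computation on the deformed manifolds; compare \cite{Fla20}.
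\end{example}

\begin{example}\label{ex-rigid}
Take $x_0,x_1$ of levels $0,2$ and $y_0,y_1$ of levels $2,4$. The filtered map $x_0\mapsto y_0$, $x_1\mapsto y_1+ty_0$ has constant rank. It changes $\{[0,2],[2,4]\}$ into $\{[0,4],[2,2]\}$. So this change is compatible with the semicontinuity of all the ranks \eqref{eq-rank}. But $\{[0,2],[2,4]\}$ does not bridge $[0,4]$. By Theorem \ref{thm-B}, no translate of this change is a pair $(\beta_0^k,\beta_t^k)$.
\end{example}

\subsection{Failure of openness on every page}
\begin{example}\label{ex-par}
Let $r\geq2$. Let $X_0$ be a complex parallelizable nilmanifold of dimension $4r-1$ with closed holomorphic forms $x_2,\dots,x_r$, $y_1,\dots,y_r$, $w_1,\dots,w_r$, and holomorphic forms $v_1,\dots,v_r$ satisfying
\[
dv_1=w_1\wedge y_1,\qquad dv_i=w_i\wedge y_i-w_{i-1}\wedge x_i\quad(i\geq2).
\]
We use the lattice given by the Gaussian integers, suitably scaled. Like every complex parallelizable nilmanifold, $X_0$ satisfies $E_2=E_\infty$ \cite[Thm.~9]{CFG91}.

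For $|t|<1$, let $X_t$ have the $(1,0)$-forms $x_i+t\bar x_i$, $y_i$, $w_i$, $v_i$. This structure is integrable, because $dv_i$ lies in the ideal generated by the $w_j$. By Lemma \ref{lem-nil}, its spectral sequence is computed by invariant forms.

Let $t\neq0$. The assignment $\bar x_i\mapsto-x_i/t$ and $\bar y_i,\bar w_i,\bar v_i\mapsto0$ is a filtered retraction onto the differential subalgebra $\Lambda(x,y,w,v)$. In this subalgebra the $x_i$ have level $0$ and the other generators have level $1$. Omitting wedge signs, put
\[
s_i=v_i\,y_1\cdots y_{i-1}\,x_{i+1}\cdots x_r,\qquad u_i=w_i\,y_1\cdots y_i\,x_{i+1}\cdots x_r .
\]
Give the $x_i$ and $y_i$ independent weights, and give $v_i$ and $w_i$ the weights for which $s_i$ and $u_i$ have weight zero. Then $d$ preserves the weight and the total degree in $v,w$. The $s_i$ and $u_i$ span the direct summand of weight zero and of degree one in $v,w$.

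The levels of $s_i$ and $u_i$ are $i$ and $i+1$, and $ds_i=\pm u_i\pm u_{i-1}$ with $u_0=0$. The barcode of this summand therefore consists of $r-1$ points and the bar $[1,r+1]$. Thus $d_r^{1,r-1}(X_t)\neq0$ for $0<|t|<1$. In particular, $E_r=E_\infty$ is not open under deformations.
\end{example}

\appendix
\section{Dolbeault cohomology of the examples}
The first lemma is well known; see \cite{CF01,BR14}. We include the short proof.

\begin{lemma}\label{lem-nil}
Let $N$ be a nilmanifold with Lie algebra $\n$ and an invariant complex structure $J$. Suppose that there is a rational, $J$-invariant, central subalgebra $\mathfrak z$ containing $[\n,\n]$. Then the inclusion $\Lambda\n_\C^*\to A(N)$ is an isomorphism on Dolbeault cohomology.
\end{lemma}
\begin{proof}
The subalgebra $\mathfrak z$ defines a compact complex torus $T$ acting freely and holomorphically on $N$, and $N/T$ is a complex torus. For $\bar Z\in\mathfrak z^{0,1}$, the Lie derivative along $\bar Z$ equals $\pb i_{\bar Z}+i_{\bar Z}\pb$. So it vanishes on Dolbeault cohomology. A nontrivial unitary character of $T$ has a nonzero derivative along some $\bar Z$. Hence $T$ acts trivially on this cohomology, and by averaging it is computed by the $T$-invariant forms. These make up $A(N/T)\otimes\Lambda\mathfrak z_\C^*$. Filtering by the degree in $\mathfrak z_\C^*$ reduces the claim to the torus $N/T$, where it is classical.
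\end{proof}

\begin{lemma}\label{lem-torus}
Let $N$ be as in Lemma \ref{lem-nil}. Let $\psi$ be a holomorphic automorphism of $N$ induced by a Lie algebra automorphism that is diagonalizable with algebraic eigenvalues. Let $\vartheta>1$ be transcendental, and let $X$ be the quotient of $N\times\C^*$ by $(y,z)\mapsto(\psi y,\vartheta z)$. Then the inclusion of \eqref{eq-model} into $A(X)$ is an isomorphism on Dolbeault cohomology.
\end{lemma}
\begin{proof}
The manifold $X$ fibers over $E=\C^*/\vartheta^\Z$. Consider the subcomplex $(\Lambda\n_\C^*\otimes A(\C^*))^\Z$ of $A(X)$. Both complexes are the global sections of complexes of fine sheaves on $E$. Over a disc in $E$, the inclusion is an isomorphism on $\pb$-cohomology, by Lemma \ref{lem-nil} and the K\"unneth formula. So it is one globally.

Decompose $\Lambda\n_\C^*$ into the eigenspaces $\Lambda_\chi$ of $\psi$. The subcomplex becomes $\bigoplus_\chi\Lambda_\chi\otimes A(E,\mathcal L_\chi)$, where $\mathcal L_\chi$ is a flat line bundle. This bundle is holomorphically trivial exactly when $\chi\in\vartheta^\Z$. Since $\chi$ is algebraic, this means $\chi=1$. A nontrivial line bundle of degree zero on $E$ has no cohomology. For $\chi=1$, the cohomology of $E$ is represented by $\Lambda(dz/z,d\bar z/\bar z)$.
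\end{proof}

\section{A unit with independent conjugates}
\begin{lemma}\label{lem-unit}
Let $\Bbbk$ be a number field and let $k,H\geq1$. There is a monic separable polynomial $f\in\mathcal O_\Bbbk[x]$ of degree $k+2$, with constant term $1$, such that the class $\epsilon$ of $x$ in $\K=\Bbbk[x]/(f)$ satisfies \eqref{eq-indep}.
\end{lemma}
\begin{proof}
Let $\tau$ run through the embeddings of $\Bbbk$ in $\C$. Let $\mathcal P$ be the affine space of tuples $(f_\tau)$ of monic complex polynomials of degree $k+2$ with constant term $1$. The tuples of conjugates of polynomials over $\mathcal O_\Bbbk$ are Zariski dense in $\mathcal P$, since $\mathcal O_\Bbbk$ is Zariski dense in $\Bbbk\otimes_\Q\C$.

The variety of ordered roots,
\[
\mathcal R=\Big\{(\lambda_{\tau,l}) : \prod_{l=1}^{k+2}\lambda_{\tau,l}=(-1)^k\ \text{ for each }\tau\Big\},
\]
is irreducible and finite over $\mathcal P$. Any $k+1$ of its coordinates are algebraically independent. Hence each of the finitely many nontrivial relations excluded by \eqref{eq-indep} defines a proper closed subset of $\mathcal R$. So does a coincidence of two roots. The images of these subsets in $\mathcal P$ are proper and closed, and we choose $f$ outside them.
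\end{proof}

\begin{thebibliography}{COUV16}
\bibitem[Bar94]{Bar94} S.~Barannikov, \emph{The framed Morse complex and its invariants}, Adv. Soviet Math. \textbf{21} (1994), 93--115.
\bibitem[BL15]{BL15} U.~Bauer and M.~Lesnick, \emph{Induced matchings and the algebraic stability of persistence barcodes}, J. Comput. Geom. \textbf{6} (2015), 162--191.
\bibitem[BR14]{BR14} L.~Bigalke and S.~Rollenske, \emph{The Fr\"olicher spectral sequence can be arbitrarily non-degenerate} (corrected version), Math. Ann. \textbf{358} (2014); arXiv:0709.0481.
\bibitem[CF01]{CF01} S.~Console and A.~Fino, \emph{Dolbeault cohomology of compact nilmanifolds}, Transform. Groups \textbf{6} (2001), 111--124.
\bibitem[CFG91]{CFG91} L.~A.~Cordero, M.~Fern\'andez and A.~Gray, \emph{The Fr\"olicher spectral sequence for compact nilmanifolds}, Illinois J. Math. \textbf{35} (1991), 56--67.
\bibitem[COUV16]{COUV16} M.~Ceballos, A.~Otal, L.~Ugarte and R.~Villacampa, \emph{Invariant complex structures on 6-nilmanifolds: classification, Fr\"olicher spectral sequence and special Hermitian metrics}, J. Geom. Anal. \textbf{26} (2016), 252--286.
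\bibitem[Fla20]{Fla20} C.~Flavi, \emph{On the Fr\"olicher spectral sequence of the Iwasawa manifold and its small deformations}, arXiv:1911.09051.
\bibitem[FM09]{FM09} D.~Fiorenza and M.~Manetti, \emph{A period map for generalized deformations}, J. Noncommut. Geom. \textbf{3} (2009), 579--597.
\bibitem[GL91]{GL91} M.~Green and R.~Lazarsfeld, \emph{Higher obstructions to deforming cohomology groups of line bundles}, J. Amer. Math. Soc. \textbf{4} (1991), 87--103.
\bibitem[Kas13]{Kas13} H.~Kasuya, \emph{Techniques of computations of Dolbeault cohomology of solvmanifolds}, Math. Z. \textbf{273} (2013), 437--447.
\bibitem[KO68]{KO68} N.~Katz and T.~Oda, \emph{On the differentiation of de Rham cohomology classes with respect to parameters}, J. Math. Kyoto Univ. \textbf{8} (1968), 199--213.
\bibitem[KQ20]{KQ20} M.~Khovanov and Y.~Qi, \emph{A faithful braid group action on the stable category of tricomplexes}, SIGMA \textbf{16} (2020), 019.
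\bibitem[Lau03]{Lau03} J.~Lauret, \emph{Examples of Anosov diffeomorphisms}, J. Algebra \textbf{262} (2003), 201--209.
\bibitem[Mas20]{Mas20} M.~Maschio, \emph{On the degeneration of the Fr\"olicher spectral sequence and small deformations}, Complex Manifolds \textbf{7} (2020); arXiv:1811.12877.
\bibitem[MK71]{MK71} J.~Morrow and K.~Kodaira, \emph{Complex Manifolds}, Holt, Rinehart and Winston, 1971.
\bibitem[Nak75]{Nak75} I.~Nakamura, \emph{Complex parallelisable manifolds and their small deformations}, J. Differential Geom. \textbf{10} (1975), 85--112.
\bibitem[Pop24]{Pop24} D.~Popovici, \emph{Twisted adiabatic limit for complex structures}, arXiv:2404.06908.
\bibitem[RZ18]{RZ18} S.~Rao and Q.~Zhao, \emph{Several special complex structures and their deformation properties}, J. Geom. Anal. \textbf{28} (2018), 2984--3047.
\bibitem[Ste21]{Ste21} J.~Stelzig, \emph{On the structure of double complexes}, J. Lond. Math. Soc. \textbf{104} (2021), 956--988.
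\bibitem[Ste22]{Ste22} J.~Stelzig, \emph{Some remarks on the Schweitzer complex}, arXiv:2204.06027.
\bibitem[Val79]{Val79} L.~Valiant, \emph{Completeness classes in algebra}, Proc. 11th ACM Symposium on Theory of Computing (1979), 249--261.
\bibitem[WX23]{WX23} X.~Wan and W.~Xia, \emph{Deformations of $(p,q)$-forms and degenerations of the Fr\"olicher spectral sequence}, arXiv preprint, 2023.
\bibitem[Xia22]{Xia22} W.~Xia, \emph{Deformations of Dolbeault cohomology classes}, Math. Z. \textbf{300} (2022), 2931--2973.
\end{thebibliography}
\end{document}
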